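\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\oX}{\overline{X}}
\newcommand{\ho}{\widehat{\omega}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\om}{\omega_{\mathrm{mod}}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Convergence of the K\"ahler-Ricci flow on quasiprojective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
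\maketitle

\begin{abstract}
Lott and Zhang proved long-time existence for the K\"ahler-Ricci flow on the
complement of a divisor, for metrics with cylindrical, bulging or conical
asymptotics, when an adjoint class is nonnegative. For each of the three types
we give a necessary and sufficient condition for the flow to converge, at a
polynomial rate, to a complete Ricci-flat metric. No smallness or decay of the
Ricci potential is assumed. In particular, Cao's theorem extends to the
cylindrical and bulging Tian-Yau spaces. For a divisor with normal crossings
there is a numerical obstruction, in addition to the cohomological one.
\end{abstract}

\section{Introduction}

Consider a compact connected K\"ahler manifold $\oX$ of complex dimension $n$,
and the complement $X=\oX-D$ of a divisor with simple normal crossings. If $D$
is empty and $c_1(\oX)=0$, Cao \cite{Cao} showed that the K\"ahler-Ricci flow
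takes every K\"ahler metric to the Ricci-flat metric in its class. For nonempty
$D$, Tian and Yau \cite{TY1,TY2} constructed complete Ricci-flat metrics with
three kinds of behavior at infinity. Lott and Zhang \cite{LZ} modeled three
classes of initial metrics on these, said to have cylindrical, bulging or
conical superstandard spatial asymptotics. The definitions are recalled in
Section \ref{s2}.

The main theorem of \cite{LZ} says that each class is preserved by the flow, and
that the flow is immortal if $K_{\oX}+D\ge0$ in the first two cases, or if
$K_{\oX}+(n+1)D\ge0$ in the third. The behavior as $t\to\infty$ was left as a
question \cite[Section 1.5]{LZ}. We determine when long-time existence can be
strengthened to convergence.

Let $d$ be the time-zero distance from a basepoint. The natural length scale is
\[
\rho=1\ \text{ (cylindrical)},\qquad
\rho=(1+d)^{\frac1{n+1}}\ \text{ (bulging)},\qquad
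\rho=1+d\ \text{ (conical)}.
\]
In the cylindrical case $D=D_1\cup\dots\cup D_k$, and a constant $c_i>0$
specifies the size of the cylinder transverse to $D_i$. Put
$D_I=\bigcap_{i\in I}D_i$. We call the constants \emph{balanced} if
$\prod_{i\in I}c_i$ is the same for all maximal sets $I$ with
$D_I\ne\emptyset$. This is automatic if $D_1\cap\dots\cap D_k\neq\emptyset$.
We call a flow \emph{bounded} if it exists for all $t\ge0$ and
$C^{-1}\omega(0)\le\omega(t)\le C\omega(0)$ with $C$ independent of $t$.

\begin{thm}\label{main}
Let $\omega(\cdot)$ be the K\"ahler-Ricci flow of a metric $\omega_0$ with
cylindrical, bulging or conical superstandard spatial asymptotics. The following
are equivalent.
\begin{enumerate}[\upshape (i)]
\item In the cylindrical case, $K_{\oX}+D=0$ in $H^{1,1}(\oX;\R)$ and the
constants are balanced. In the bulging case, $K_{\oX}+D=0$. In the conical
case, $K_{\oX}+(n+1)D=0$.
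\item The flow is bounded, and there are a complete Ricci-flat K\"ahler metric
$\omega_\infty$ and $\gamma>0$ such that, with respect to $\omega_0$,
\begin{equation}\label{rate}
|\nabla^l(\omega(t)-\omega_\infty)|\le C_l\,\rho^{-l}
\left(1+t/\rho^2\right)^{-\gamma}
\end{equation}
on $X\times[0,\infty)$ for all $l\ge0$.
\item The flow is bounded and, in the cylindrical case, $c_i=c_j$ whenever
$D_i\cap D_j=\emptyset$.
\end{enumerate}
\end{thm}

The closest earlier convergence theorem is due to Chau and Tam \cite{CT}; see
also \cite{Ma}. It requires a Euclidean Sobolev inequality and a Ricci potential
that decays faster than quadratically. Here the Ricci potential need not decay
at all, since the metric induced on the divisor is not assumed to be Einstein.
In the cylindrical and bulging cases the Sobolev inequality fails too.

\subsection{Cylindrical spatial asymptotics}

Here (\ref{rate}) is uniform convergence on $X$. Ricci-flat metrics for smooth
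$D$ were constructed by elliptic methods in \cite{TY1,HHN}. Our argument does
not assume that one exists.

\begin{thm}\label{cyl}
In the cylindrical case, assume (i). Then $\omega_\infty$ depends only on
$\{c_i\}$ and $[\omega_0]\in H^2(X;\R)$. It has cylindrical standard spatial
asymptotics, with constants $\{c_i\}$ and Ricci-flat metrics on the strata. If
$D_1\cap\dots\cap D_k\ne\emptyset$ then (\ref{rate}) holds for every
$\gamma<\frac12$.
\end{thm}

One cannot take $\gamma>\frac12$ in general; see Remark \ref{sharp}.

\begin{example}
Let $\oX\subset(\C P^1)^3$ be a general surface of degree $(1,1,1)$, and let
$D_i$ be a general fiber of the $i$th projection. Then $K_{\oX}+D=0$, so every
flow under consideration is immortal and has a bounded Ricci potential. The
$D_i$ meet pairwise but have no common point. The flow converges if
$c_1=c_2=c_3$. For every other choice of constants it is unbounded.
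\end{example}

\subsection{Bulging spatial asymptotics}

Every finite time slice is asymptotic to the initial metric
\cite[Theorem 1.3(a)]{LZ}. The limit generally is not, which explains the weight
in (\ref{rate}).

\begin{thm}\label{bulge}
In the bulging case, assume that $K_{\oX}+D=0$. Then $\omega_\infty$ depends
only on $[\omega_0]\in H^2(X;\R)$, and is asymptotic to the bulging model built
from the Ricci-flat metric on $D$. Moreover $|\Rm|\le C\rho^{-2}$ on
$X\times[0,\infty)$.
\end{thm}

Thus the metric of \cite{TY1}, whose asymptotics are given by \cite{Hein},
attracts every superstandard metric in its class. For Ricci-flat metrics in
other classes, see \cite{Chen}. The curvature bound shows that when
$K_{\oX}+D=0$, the Ricci curvature hypothesis of the blowdown theorem
\cite[Theorem 1.3(b)]{LZ} is always satisfied. Lott and Zhang expected this at
least for perturbations of the Ricci-flat metric.

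\subsection{Conical spatial asymptotics}

Condition (i) forces $X=\C^n$. The limit is flat and one can take
$\gamma=\frac12$. This case is much easier than the others, and is close to the
estimates of Chau, Li and Tam \cite{CLT} for uniformly equivalent metrics.

\subsection{Structure of the paper}

Section \ref{s2} contains definitions and preliminary estimates. In Section
\ref{s3} we describe the polyhedral cone that $X$ resembles at large scales in
the cylindrical case. Section \ref{s4} constructs reference metrics.

The main difficulty is that the potential of the flow need not stay bounded. We
show that at time $t$ it is small relative to the length scale $\sqrt t$, and
then carry the smallness down to the scale $\rho$. The tool for this, proved in
Section \ref{s5}, is a decay estimate for the Monge-Amp\`ere equation that
assumes no bound on the metric. It is modeled on Savin's small perturbation
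theorem \cite{Savin} and on the compactness method of Avellaneda and Lin
\cite{AL}. Savin's theorem was adapted to collapsing Calabi-Yau metrics by Li and
Tosatti \cite{LT}. Our version rests on integration by parts, and applies at the
singular points of the cone as well.

Sections \ref{s6} and \ref{s7} prove that (i) implies (ii). Section \ref{s8}
proves the remaining implications.

\subsection{Further directions}

We do not treat metrics that have only standard asymptotics, or the other cone
angles in \cite{TY2}. For unbalanced constants we do not decide whether the flow
converges on compact sets.

\section{Background material}\label{s2}

We write $dd^c=\sqrt{-1}\partial\overline\partial$, and
$\Delta=\tr dd^c$ on a K\"ahler manifold. Constants $C$ may depend on
$\omega_0$, but not on the point, time or radius in question.

In the \emph{cylindrical} case one is given nonconstant holomorphic maps
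$f_i:\oX\to\Sigma_i$ to compact curves and points $o_i\in\Sigma_i$, for
$1\le i\le k$. For each $I$, the point $(o_i)_{i\in I}$ is a regular value,
possibly not attained, of $f_I=(f_i)_{i\in I}$. Put $D_i=f_i^{-1}(o_i)$,
$D_\emptyset=\oX$ and $D_I^\circ=D_I-\bigcup_{j\notin I}D_j$. Let $z_i$ be the
pullback of a coordinate centered at $o_i$. A metric has \emph{standard}
asymptotics if, in coordinates $(z_I,w)$ near any point of $D_I^\circ$, its
pullback by $(z_I,w)\mapsto(rz_I,w)$ converges smoothly, as $r\to0$ in
$(0,\infty)^I$, to
\[
\sum_{i\in I}2c_i\sqrt{-1}\,\frac{dz_i\wedge d\overline z_i}{|z_i|^2}+\omega_I,
\]
where $\omega_I$ is a complete K\"ahler metric on $D_I^\circ$. Put
$P=\sum c_if_i^*\log^2|\sigma_i|_{h_i}^{-2}$, where $\sigma_i$ is a defining
section of $o_i$ and $h_i$ is a Hermitian metric.

In the other two cases $D$ is smooth and ample, with a defining section $\sigma$
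and a positively curved Hermitian metric $h$. Put $s=\log|\sigma|_h^{-2}$, which
we take to be positive. In the \emph{bulging} case $n\ge2$ and
$P=\frac{n+1}2s^{(n+1)/n}$. In the \emph{conical} case $P=e^s+as$ with
$a\in\R$. Standard asymptotics means that
$\rho^l|\nabla^l(\omega_0-dd^cP)|\to0$ at infinity for all $l$.

In all cases, \emph{superstandard} means standard and
\begin{equation}\label{super}
\omega_0=\eta+dd^c(P+H),
\end{equation}
where $\eta$ is a smooth closed $(1,1)$-form on $\oX$ and $H$ is smooth and
bounded on $X$.

The flow is the maximal solution of $\partial_t\omega=-\Ric(\omega)$ with
complete time slices and bounded curvature on compact time intervals. We use the
following facts from \cite[Theorems 1.1 and 1.2, Section 2]{LZ}. Under the
cohomological conditions in Theorem \ref{main}(i), the flow is immortal. On
compact time intervals it is biLipschitz to $\omega_0$, with all derivatives
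bounded, so the maximum principle applies. In the cylindrical case it keeps
standard asymptotics with the same $c_i$, and each $\omega_I$ evolves by the
K\"ahler-Ricci flow.

Standard asymptotics provide, for each $p\in X$, a locally biholomorphic map
from the unit ball of $\C^n$, centered at $p$, under which
$\rho(p)^{-2}\omega_0$ is uniformly equivalent to the Euclidean metric and has
uniformly bounded derivatives of every order. We call a metric \emph{controlled}
if it has the same property in these charts.

\begin{lemma}\label{control}
The time slices of a bounded flow are uniformly controlled.
\end{lemma}
\begin{proof}
The local estimates of \cite[Appendix A]{LZ} turn the biLipschitz bound into
$|\nabla^l\Rm|\le C_l\rho^{-2-l}$. Integration in time settles the range
$t\le\rho(p)^2$. For larger $t$, use the interior estimates of \cite{ShW} on
$[t-\rho(p)^2,t]$. These bound all derivatives of a flow that is uniformly
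equivalent to the Euclidean metric on a parabolic ball.
\end{proof}

Suppose now that $K_{\oX}+D=0$, in the cylindrical or bulging case. A flat
Hermitian metric on $K_{\oX}+D$ defines a volume form $\mu$ on $X$ with
vanishing Ricci form. It is unique up to scale and comparable to $\omega_0^n$.
Put
\[
F=\log\frac{\omega(t)^n}{\mu},\qquad a(t)=\sup_X|F(t)|.
\]
Then $\Ric=-dd^cF$ and $\dot F=\Delta F$, so $a$ is nonincreasing. The next
argument follows Perelman's scalar curvature estimate \cite{ST}.

\begin{lemma}\label{scalar}
We have $|\dot F(t)|\le C\,a(t/3)/t$.
\end{lemma}
\begin{proof}
Fix $t_0>0$ and put $a=a(t_0)$, which we can assume is positive. We have
\[
(\partial_t-\Delta)|\nabla F|^2\le-|\Ric|^2,\qquad
(\partial_t-\Delta)\dot F=-|\Ric|^2,\qquad |\Ric|^2\ge\dot F^2/n.
\]
The function $(t-t_0)|\nabla F|^2+F^2$ is a subsolution, so
$|\nabla F|^2\le a^2/t_0$ for $t\ge2t_0$. For these times,
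$G=\pm\dot F+(1+a^{-1})|\nabla F|^2$ satisfies
$(\partial_t-\Delta)G\le-G^2/(4na)$ wherever $G\ge2a(1+a)/t_0$. Hence
$G(3t_0)\le(2a(1+a)+4na)/t_0$. Since $a\le a(0)$, the lemma follows.
\end{proof}

\section{Cylindrical geometry at infinity}\label{s3}

Throughout this section we are in the cylindrical case, with $K_{\oX}+D=0$.
Subsection \ref{s31} describes the cone over the dual complex of $D$; compare
\cite{KX} for general Calabi-Yau pairs. Subsection \ref{s32} shows that its
slowly growing harmonic functions come from almost pluriharmonic functions on
$X$.

\subsection{The strata}\label{s31}

A \emph{stratum} is a connected component $Z$ of some $D_I$. Its \emph{facets}
are the components of $Z\cap D_j$ for $j\notin I$. Such a facet is a fiber of
the Stein factorization of $f_j|_Z$, which we call its \emph{pencil}. Taking
residues of $\mu$ gives a volume form $\mu_Z$ on $Z\cap D_I^\circ$ with
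vanishing Ricci form.

Let $Y_Z$ be the cone with one Euclidean orthant $[0,\infty)^{J-I}$ for each
component of $D_J$ contained in $Z$, glued according to inclusion. Its rays
correspond to the facets of $Z$. Put $Y=Y_{\oX}$ and $m=\dim Y$. Along the
interior of the orthant belonging to $Z$, the space $Y$ is modeled on
$\cT_Z=\R^I\times Y_Z$.

\begin{lemma}\label{pure}
Distinct facets of $Z$ are disjoint if and only if they have the same pencil.
All maximal orthants of $Y_Z$ have the same dimension. Any two are joined by a
chain of maximal orthants in which consecutive ones share a face of codimension
one.
\end{lemma}
\begin{proof}
If a facet $E'$ misses a facet $E$, so do the nearby fibers of its pencil. The
pencil of $E$ is not surjective on such a fiber, so it is constant there. Thus
the two pencils have the same general fibers and coincide. The converse is
clear.

For the rest, use induction on $\dim Z$. If there is at most one pencil then
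$Y_Z$ is a point or a union of rays. Otherwise any two facets meet, or both meet
a third. The maximal orthants containing the ray $E$ correspond to those of
$Y_E$, and the rays of two intersecting facets lie in a common maximal orthant.
\end{proof}

We call the maximal orthants \emph{chambers}, and their faces of codimension one
\emph{walls}. The chambers of $Y$ correspond to the minimal strata.

\begin{lemma}\label{walls}
Each wall lies in one or two chambers. The numbers $\int_Z\eta^{n-m}$ and
$\mu_Z(Z)$ do not depend on the minimal stratum $Z$.
\end{lemma}
\begin{proof}
The stratum $W$ of a wall has a single pencil $g:W\to\Sigma$, and its facets are
the fibers over a nonempty finite set $S$. The area form $g_*\mu_W$ is a
possibly singular metric on $-(K_\Sigma+S)$, smooth near $S$.

By \cite[Theorem 1.2]{Be}, for a proper submersion with K\"ahler total space and
a semipositive line bundle $L$, the $L^2$ metric on
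$g_*(K_{W/\Sigma}\otimes L)$ has nonnegative curvature. Apply this away from $S$
and the critical values, with $L=K_W^{-1}$ and the flat metric $\mu_W$. It says
that the local weights of $g_*\mu_W$ are subharmonic there. Near a critical
value the density of $g_*\mu_W$ is bounded below, since $g=w_1^l$ near a general
point of the fiber. The weights are thus bounded above and extend
subharmonically.

Hence $\deg(K_\Sigma+S)\le0$, so $\Sigma=\C P^1$ and $|S|\le2$. If $|S|=2$, the
curvature vanishes and $g_*\mu_W$ is a multiple of $|dz/z|^2$. The two facets
then have the same residue mass. They are also homologous. Now use Lemma
\ref{pure}.
\end{proof}

A wall is \emph{interior} if it lies in two chambers. The two rays that are
adjoined to it to form these chambers are called \emph{opposite}; they may
coincide. By Lemma \ref{pure}, the constants are balanced exactly when opposite
rays carry equal constants.

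The link of a face of codimension two is a connected graph without loops, whose
vertices have degree at most two. By Lemma \ref{pure}, nonadjacency is an
equivalence relation on its vertices. Consequently
\begin{equation}\label{links}
\text{each such link is a path of length $1$ or $2$, or a cycle of length $2$,
$3$ or $4$.}
\end{equation}
By the \emph{rays of a triangle} we mean the three rays adjoined to a face whose
link is a cycle of length $3$. They are pairwise opposite.

\begin{lemma}\label{opp}
Let $E\neq E'$ be opposite rays of $Y_Z$ that are not two of the rays of a
triangle. Then the facets $E$ and $E'$ are disjoint, and $E'$ is the only ray
opposite to $E$.
\end{lemma}
\begin{proof}
Call a chamber $Q$ containing $E$ good if its wall not containing $E$ is
interior, and the chamber $Q^*$ beyond it is obtained by adjoining $E'$. Let
$Q'$ be adjacent to a good $Q$ along a wall containing $E$. Removing $E$ from
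this wall gives a face whose link has the three distinct edges $Q',Q,Q^*$. By
(\ref{links}) and the hypothesis, the link is a square, so $Q'$ is good. By
Lemma \ref{pure} for $Y_E$, all chambers containing $E$ are good. Finally, a
good chamber does not contain $E'$.
\end{proof}

\subsection{Harmonic functions}\label{s32}

For a ray $E$ of $Y_Z$, let $x_E$ be the coordinate along $E$, extended by zero
to the chambers not containing $E$. Let $x_i$, $i\in I$, be the coordinates on
the factor $\R^I$ of $\cT_Z$. Double $\cT_Z$ along its noninterior walls, if
there are any. The result is a flat manifold away from the faces of codimension
two. A bounded function on an open subset of $\cT_Z$ has \emph{bounded
Laplacian} if its even extension has bounded distributional Laplacian on this
manifold.

\begin{proposition}\label{expand}
There is $\alpha\in(0,1)$ with the following property. If $w$ has bounded
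Laplacian near the origin of some $\cT_Z$, then $w=\ell+O(|y|^{1+\alpha})$,
where $\ell$ is a linear combination of $1$, the $x_i$ with $i\in I$, and the
functions $x_E-x_{E'}$ with $E,E'$ opposite and disjoint. If
$D_1\cap\dots\cap D_k\neq\emptyset$ then every $\alpha<1$ is allowed.
\end{proposition}
\begin{proof}
The case $m=1$ is elementary, so let $m\ge2$ and pass to the double. Faces of
codimension two have zero capacity. Hence $w$ is a $W^{1,2}$ weak solution of
$\Delta w\in L^\infty$ across them.

The degrees of homogeneous harmonic functions on each of our finitely many cones
form a discrete set. Choose $\alpha$ so that none lies in $(1,1+\alpha]$. Let
$N(r)$ be the distance, in the normalized $L^2$ norm on the $r$-ball, from $w$
to the span of those of degree at most one. Comparison with $|y|^2$ shows that
$w$ differs from its harmonic replacement on the ball by $O(r^2)$. Separation of
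variables then gives $N(r/2)\le2^{-d'}N(r)+Cr^2$ with $d'>1+\alpha$. Thus
$N(r)=O(r^{1+\alpha})$, the minimizers converge to some $\ell$, and Moser's
local estimate gives $w=\ell+O(|y|^{1+\alpha})$.

It remains to identify $\ell$. Our polyhedral space is pure, each wall lies in
two chambers, the links of faces of codimension at least two are connected, and
the cone angles are at most $2\pi$. Such a space has nonnegative Alexandrov
curvature \cite[Chapter 12]{AKP}. Its harmonic functions are therefore locally
Lipschitz, by a theorem of Petrunin; see \cite[Proposition 5.3]{ZZ}. This
excludes degrees in $(0,1)$. If $v$ is harmonic of degree one, then
$|\nabla v|^2$ is bounded, has degree zero, and satisfies
$\Delta|\nabla v|^2=2|\nabla^2v|^2$ on the flat part. It is thus a bounded
subharmonic function on the cross-section, off a set of zero capacity. So it is
constant and $\nabla^2v=0$.

Hence $\ell$ is an affine function of the $x_i$ plus $\sum a_Ex_E$. Smoothness
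across walls gives $a_E+a_{E'}=0$ for opposite rays. Evenness gives $a_E=0$ if
$E$ is adjoined to a noninterior wall. In particular the coefficients vanish on
the rays of a triangle. Lemma \ref{opp} now groups the rays with $a_E\neq0$ into
disjoint opposite pairs.

If $D_1\cap\dots\cap D_k\ne\emptyset$, every chamber has coordinates
$x_1,\dots,x_k$, so there are no triangles. Let $\tau_i$ act on chambers by
crossing the wall $x_i=0$ if it is interior, and trivially otherwise. By
(\ref{links}) these involutions commute. So each $\cT_Z$ is a quotient of $\R^k$
by a group of sign changes, and all degrees are integers.
\end{proof}

We now relate $Y$ to $X$. Scale $z_i$ so that
$|\sigma_i|_{h_i}^2=|z_i|^2(1+O(|z_i|))$. Let $N_i$ be a small coordinate disk
around $o_i$. Let $x_i\in C^\infty(X)$ be the pullback of a function that
vanishes outside $N_i$, is positive and radially decreasing in $N_i$, and equals
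$\sqrt{c_i}\log|z_i|^{-2}$ near $o_i$. Then $P-\sum x_i^2$ is bounded.

The components of $f_I^{-1}(\prod_{i\in I}N_i)$ are tubular neighborhoods $U_Z$
of the components $Z$ of $D_I$. Given $p\in X$, take $I=\{i:x_i(p)>0\}$ and the
corresponding $U_Z\ni p$. Let $\pi(p)$ be the point $(x_i(p))_{i\in I}$ in the
orthant of $Z$. This defines a proper surjective Lipschitz map $\pi:X\to Y$. It
is a quasi-isometry, since $\omega_0$ is biLipschitz to a product with cylinders
near each point of $D$. For a facet $E\subset D_j$ of $Z$, the coordinate $x_E$
pulls back on $U_Z\cap X$ to the smooth function equal to $x_j$ on $U_E$ and to
zero elsewhere.

\begin{lemma}\label{lift}
Suppose that the constants are balanced, and let $E,E'$ be disjoint opposite
facets of $Z\subset D_I$. There is $\phi\in C^\infty(\oX)$ such that
$\xi=x_E-x_{E'}-\phi$ satisfies $|dd^c\xi|_{\omega_0}\le C\sum_{i\in I}|z_i|$ on
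$U_Z\cap X$. If $E$ and $E'$ are minimal strata then $\phi$ is constant on each.
\end{lemma}
\begin{proof}
The form $dd^c(x_E-x_{E'})$ extends smoothly to $U_Z$. Its restriction to $Z$
represents a multiple of $[E]-[E']=0$, so it equals $dd^c\phi$ for a function
$\phi$ on $Z$. Extend $\phi$ to $\oX$. The smooth form $dd^c\xi$ restricts to
zero on $Z$, and $|dz_i|_{\omega_0}\le C|z_i|$. This gives the estimate. Near
$E$ and $E'$ the function $\phi|_Z$ is pluriharmonic, which gives the last
claim.
\end{proof}

\section{Reference metrics}\label{s4}

In Sections \ref{s4}--\ref{s6} we assume Theorem \ref{main}(i), in the
cylindrical or bulging case. In this section we construct a controlled metric
$\ho$ whose volume form is close to $\mu$ on most of each large ball, and we
record the inequalities that it satisfies.

\subsection{Construction}

In the cylindrical case, let $Z\subset D_I$ be minimal. The forms $\omega_0$ and
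$\eta$ are cohomologous on the compact fibers of $f_I$ near $Z$, so
$[\eta|_Z]=[\omega_I|_Z]$ is a K\"ahler class. By Yau's theorem \cite{Yau} there
is $\phi_Z\in C^\infty(\oX)$ such that $(\eta+dd^c\phi_Z)|_Z$ is K\"ahler, with
volume form proportional to $\mu_Z$. On $U_Z\cap X$ put
\[
\om=\eta+dd^c\Big(\sum_{i\in I}x_i^2+\phi_Z\Big).
\]
Up to an error $O(\max_{i\in I}|z_i|)$, this is the product of
$2\sum dx_i\wedge d^cx_i$ with the Ricci-flat metric on $Z$. Up to the same
error, $\om^n/\mu$ is a dimensional multiple of
$\prod_{i\in I}c_i\cdot\int_Z\eta^{n-m}/\mu_Z(Z)$. By balance and Lemma
\ref{walls}, this number does not depend on $Z$. We scale $\mu$ so that it is
one.

In the bulging case, Yau's theorem gives $\phi\in C^\infty(\oX)$ such that
$dd^c(s+\phi)$ restricts to a Ricci-flat K\"ahler form on $D$. Choose a smooth
function $x=x_1$ on $X$, with minimum zero, such that
$x^2=\frac{n+1}2(s+\phi)^{(n+1)/n}$ near $D$. Put
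\[
\om=\eta+dd^cx^2,\qquad Y=[0,\infty),\qquad\pi=x,\qquad \nu=\frac{n-1}{n+1}.
\]
We replace $\rho$ by the comparable function $(1+x)^{1/(n+1)}$, and regard it
also as a function on $Y$. The fibers of $\pi$ have diameter $O(\rho)$, and
$|\eta|=O(\rho^{-2})$. After scaling $\mu$ by a factor that depends only on
$(\oX,D)$, a direct calculation gives $\om^n=(1+O(\rho^{-2}))\mu$. Also
$\pi_*\mu$ is asymptotic to a multiple of $x^\nu dx$, and
\begin{equation}\label{radial}
\Delta_{\om}\zeta(x)=\frac{n+1}4\Big((1+o(1))\zeta''+(\nu+o(1))\frac{\zeta'}x\Big)
\qquad(x\to\infty).
\end{equation}

In both cases
\begin{equation}\label{xi}
|dx_i|+x_i|dd^cx_i|\le C.
\end{equation}
Far from the walls of $Y$, the metric $\om$ is controlled and
$\om-\omega_0=dd^c\Psi$ with $|\Psi|\le C\rho^2$. Elliptic estimates in the
charts give $|\nabla^l\Psi|\le C_l\rho^{2-l}$. Take a smooth
$\chi_0:\R\to[0,1]$ that is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put
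$\chi_S=\prod_{i}\chi_0(x_i/S)$ over each chamber, the product being over its
coordinates, and
\[
\ho=\omega_0+dd^c(\chi_S\Psi).
\]
This differs from $(1-\chi_S)\omega_0+\chi_S\om$ by $o(1)$ as $S\to\infty$. Fix
$S$ large. Then $\ho$ is a controlled K\"ahler metric, and
\begin{equation}\label{u0}
\omega_0=\ho+dd^cu_0,\qquad |u_0|\le C\rho^2.
\end{equation}
The function $\hF=\log(\ho^n/\mu)$ satisfies
\begin{equation}\label{hF}
|\hF|\le C\sum_{i\in I}e^{-x_i/C}\ \text{ over each chamber (cylindrical)},
\qquad |\hF|\le C\rho^{-2}\ \text{ (bulging)}.
\end{equation}
From now on, norms are taken with respect to $\ho$ and integrals of functions
with respect to $\mu$.

\subsection{Inequalities on large balls}

For $y\in Y$, let $B=B(y,r)\subset X$ be the preimage under $\pi$ of the
$r$-ball around $y$. Put $\theta B=B(y,\theta r)$. If $r\ge\rho(y)$ then $B$
lies between two concentric geodesic balls with radii comparable to $r$.

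Take a partition of unity $\{\beta_l\}_{l\ge0}$ on $[0,\infty)$ by translates of
a bump function, with $\beta_l$ supported in $(l-1,l+1)$. Given $\lambda>0$,
split each product $\prod_i\beta_{l_i}(x_i/\lambda)$ into its restrictions to
the sets $U_Z$, where $Z$ is a component of $D_{\{i:l_i>0\}}$. (No splitting is
needed in the bulging case.) We obtain a partition of unity $\{\chi_a\}$ pulled
back from $Y$, with supports of diameter $O(\lambda)$ in $Y$. By (\ref{xi}),
$\lambda|d\chi_a|+\lambda^2|dd^c\chi_a|\le C$. Sums of these functions give
\emph{cutoffs}: for $r'<r$ there is $\chi:X\to[0,1]$, equal to one on $B(y,r')$
and compactly supported in $B(y,r)$, with
\[
(r-r')|d\chi|+(r-r')^2|dd^c\chi|\le C.
\]

The metric $\ho$ has the volume doubling property and satisfies the
scale-invariant $L^2$ Poincar\'e inequality. In the bulging case this follows
from \cite{Bu}, because $\ho$ is biLipschitz to the Ricci-flat metric of
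\cite[Section 4]{TY1}. In the cylindrical case, the graph $\Gamma$ of integer
points of $Y$ has both properties, because the chambers containing any given
face are connected through walls. The properties pass to manifolds of bounded
geometry that are quasi-isometric to $\Gamma$ \cite{CS}. They imply \cite{SC}
that for some $q>2$, with $\kappa=\frac12-\frac1q$,
\begin{equation}\label{sob}
\|\phi\|_q\le Cr\mu(B)^{-\kappa}\|\nabla\phi\|_2
\end{equation}
whenever $r\ge\rho(y)$ and $\phi$ is Lipschitz with compact support in
$B=B(y,r)$.

Let $[f]_B$ be the least constant such that, for all these $\phi$,
\[
\int|f\phi|\le[f]_B\;r\;\mu(\{\phi\ne0\})^{1/2}\,\|\nabla\phi\|_2.
\]
H\"older's inequality and (\ref{sob}) give
\begin{equation}\label{Lp}
[f]_B\le C\Big(\frac1{\mu(B)}\int_B|f|^{1/\kappa}\Big)^\kappa\le C\sup_B|f|.
\end{equation}

\begin{lemma}\label{error}
For $r\ge\rho(y)$ we have $[\hF]_{B(y,r)}\le Cr^{-b_0}$. Here $b_0=1$ in the
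cylindrical case, and $b_0$ is some number in $(0,\frac2{n+1}]$ in the bulging
case.
\end{lemma}
\begin{proof}
In the bulging case, the proportion of $B(y,r)$ on which $x\le\sqrt r$ is
$O(r^{-1/2})$. Elsewhere $|\hF|\le Cr^{-1/(n+1)}$. Apply (\ref{Lp}).

In the cylindrical case, cover $X$ by geodesic balls of a fixed radius centered
over the points $a\in\Gamma$. Let $\phi_a$ be the average of $|\phi|$ on the
corresponding ball. Bounded geometry gives
$\sum|\phi_a-\phi_{a'}|\le C\int|\nabla\phi|$, summed over the edges of
$\Gamma$. In a chamber, summation along the rays in the $i$th direction gives
$\sum_{a_i=l}\phi_a\le C\int|\nabla\phi|$ for every $l$. By (\ref{hF}),
$\int|\hF\phi|\le C\int|\nabla\phi|$. Now use the Cauchy-Schwarz inequality.
\end{proof}

\section{Large-scale estimates for the Monge-Amp\`ere equation}\label{s5}

This section does not involve the flow. After two lemmas, we show that if two
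K\"ahler forms have nearly the same volume form, and their potentials are close
at a large scale, then they remain close at smaller scales. The number $\alpha$
is that of Proposition \ref{expand} in the cylindrical case, and is arbitrary in
$(0,1)$ in the bulging case.

\subsection{A De Giorgi estimate and a compactness lemma}

\begin{lemma}\label{DG}
Let $B=B(y,r)$ with $r\ge\rho(y)$. Let $\omega_1$ and $\omega_2=\omega_1+dd^cw$
be K\"ahler forms on an open set $U\subset B$, one of which is at least
$\Lambda^{-1}\ho$. Suppose that $A=\{w>0\}$ is relatively compact in $U$, and
that $\omega_1^n-\omega_2^n\le f\mu$ on $A$. Then
\[
\sup w\le C(\Lambda)\,[f]_B\,r^2\big(\mu(A)/\mu(B)\big)^\kappa.
\]
\end{lemma}
\begin{proof}
For $h\ge0$, put $w_h=(w-h)_+$ and $V(h)=\mu(\{w>h\})/\mu(B)$. With
$T=\sum_{a=0}^{n-1}\omega_1^a\wedge\omega_2^{n-1-a}$ we have
\[
C^{-1}\|\nabla w_h\|_2^2\le\int dw_h\wedge d^cw\wedge T
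=\int w_h(\omega_1^n-\omega_2^n)\le\int|f|w_h.
\]
So $\|\nabla w_h\|_2\le C[f]_Br(V(h)\mu(B))^{1/2}$. By (\ref{sob}),
$(h'-h)V(h')^{1/q}\le C[f]_Br^2V(h)^{1/2}$ for $h'>h$. De Giorgi's iteration
shows that $V(h)=0$ for $h=C[f]_Br^2V(0)^\kappa$.
\end{proof}

Let $B_j=B(y_j,r_j)$ with $r_j/\rho(y_j)\to\infty$. A \emph{test sequence}
consists of functions $\zeta_j\in C_c^\infty(\frac12B_j)$ for which
$|\zeta_j|+r_j|d\zeta_j|+r_j^2|dd^c\zeta_j|$ is uniformly bounded.

\begin{lemma}\label{compact}
Suppose that $w_j\in C^\infty(B_j)$ satisfy $|w_j|\le C$ and
$r_j^2\int_{\frac12B_j}|\nabla w_j|^2\le C\mu(B_j)$. Suppose that for every test
sequence, with the same $C$,
\begin{equation}\label{weak}
r_j^2\Big|\int w_j\,dd^c\zeta_j\wedge\ho^{n-1}\Big|\le C\int|\zeta_j|+o(\mu(B_j)).
\end{equation}
Then, along a subsequence, there are $\theta_1>0$, $C_1<\infty$ and
$\ell_j\in C^\infty(\theta_1B_j)$ with $|\ell_j|+r_j^2|dd^c\ell_j|\le C_1$, such
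that for each $\theta\in(0,\theta_1]$,
\[
\mu\big(\theta B_j\cap\{|w_j-\ell_j|>C_1\theta^{1+\alpha}\}\big)=o(\mu(B_j)).
\]
\end{lemma}
\begin{proof}
Along a subsequence, the rescaled ball $r_j^{-1}\pi(B_j)$ is a unit ball in a
fixed space $Y_\infty$, and its center converges to a point $y_\infty$. Here
$Y_\infty$ is some $\cT_Z$ in the cylindrical case, and is $\R$ or $[0,\infty)$
in the bulging case. The pushforwards of $\mu/\mu(B_j)$ and $\ho^n/\mu(B_j)$
converge to the same multiple of Lebesgue measure, or of $x^\nu dx$ on the
bulging half-line. The multiple is the same in all chambers, by balance and
Lemma \ref{walls}.

Take the partition of unity at scale $\lambda r_j$, with $\lambda$ small.
Replace $w_j$ by $\sum_aw_{j,a}\chi_a$, where $w_{j,a}$ is the average of $w_j$
on the support of $\chi_a$. Since $\sup_{B_j}\rho=o(r_j)$, the Poincar\'e
inequality shows that the change is $O(\lambda)$ in the normalized $L^2$ norm on
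$\frac14B_j$. For fixed $\lambda$, the new functions come from uniformly
Lipschitz functions on $Y_\infty$. So a subsequence of $w_j$ converges in $L^2$
to a bounded function $w$ near $y_\infty$.

Consider the cylindrical case. A smooth function $\zeta$ supported inside a
chamber pulls back to a test sequence. So does one supported near a general
point of a noninterior wall and even across it, by (\ref{xi}). If $\zeta$ is
supported near a general point of an interior wall, we pull it back using the
function $\xi$ of Lemma \ref{lift} in place of the normal coordinate
$x_E-x_{E'}$. On the support, $dd^c\xi$ is exponentially small in $r_j$. So is
$d\xi-d(x_E-x_{E'})$ over compact subsets of the open chambers. In all three
cases $r_j^2\Delta_{\ho}\zeta_j$ is bounded, and converges away from the walls
to half the Euclidean Laplacian of $\zeta$. By (\ref{weak}), $w$ has bounded
Laplacian.

A neighborhood of $y_\infty$ is isometric to a neighborhood of the origin in
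some $\cT_Z$. Proposition \ref{expand} gives a function $\ell$ there. Define
$\ell_j$ by pulling back $\ell$, again with $\xi$ in place of each $x_E-x_{E'}$.
This replacement changes the pullback by $O(r_j^{-1})$, and
$r_j^2|dd^c\ell_j|\to0$. The conclusion follows from the $L^2$ convergence.

In the bulging case with $Y_\infty=[0,\infty)$, use test functions that are
constant near $0$. By (\ref{radial}) and (\ref{weak}),
$|\int w(x^\nu\zeta')'dx|\le C\int|\zeta|x^\nu dx$. Thus
$|(x^\nu w')'|\le Cx^\nu$, and if $y_\infty=0$ then $x^\nu w'\to0$ there. If
$Y_\infty=\R$ we get $|w''|\le C$. So $w$ is $C^{1,1}$ near $y_\infty$, with
vanishing derivative if $y_\infty$ is an endpoint. Let $\ell_j$ be the pullback
of its first-order Taylor polynomial at $y_\infty$. The bound on $dd^c\ell_j$
follows from (\ref{xi}).
\end{proof}

\subsection{Decay of the excess}

The \emph{excess} of a closed real $(1,1)$-form $\Theta$ on $B=B(y,r)$ is
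\[
\cE(\Theta;B)=\inf_{v\in C^\infty(B)}
\Big(r^{-2}\sup_B|v|+\sup_B|\Theta-dd^cv|\Big).
\]
Clearly $\cE(\Theta;\theta B)\le\theta^{-2}\cE(\Theta;B)$ for $\theta\le1$. Fix
$\beta\in(1-\alpha,1)$.

\begin{proposition}\label{step}
Given $\Lambda\ge1$, there is $\delta>0$ with the following property. Let
$\omega_1,\omega_2$ be K\"ahler forms on $B=B(y,r)$, where
$r\ge\rho(y)/\delta$. Suppose that
$\Lambda^{-1}\ho\le\omega_1\le\Lambda\ho$, and write
$\omega_2^n-\omega_1^n=f\mu$. If $0<\epsilon\le\delta$ and
\[
\cE(\omega_1-\ho;B)\le\delta,\qquad\cE(\omega_2-\omega_1;B)\le\epsilon,\qquad
[f]_B\le\delta\epsilon,
\]
then $\cE(\omega_2-\omega_1;\theta B)\le\theta^{-\beta}\epsilon$ for some
$\theta\in[\delta,\frac12]$.
\end{proposition}
\begin{proof}
Suppose not. Take counterexamples with $\delta\to0$, and omit the index of the
sequence. Write
\[
\omega_2=\omega'+\epsilon r^2dd^cw,\qquad|w|\le2,\qquad
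|\omega'-\omega_1|\le2\epsilon.
\]
The form $\omega'$ is K\"ahler and uniformly equivalent to $\ho$. With
$T=\sum_{a=0}^{n-1}\omega_2^a\wedge\omega'^{\,n-1-a}$,
\begin{equation}\label{lin}
r^2dd^cw\wedge T=(\epsilon^{-1}f+O(1))\mu.
\end{equation}
We first verify the hypotheses of Lemma \ref{compact} for $w$.

For a cutoff $\chi$ and $1\le a\le n$,
\[
\int\chi\,\omega_2^a\wedge\omega'^{\,n-a}
=\int(\chi\omega'+\epsilon r^2w\,dd^c\chi)\wedge\omega_2^{a-1}\wedge\omega'^{\,n-a}.
\]
Induction on $a$, with nested cutoffs, gives
$\int_{\frac34B}\omega'\wedge T\le C\mu(B)$. Next let $\chi$ be one on
$\frac12B$ and supported in $\frac34B$. From (\ref{lin}) and
$[\epsilon^{-1}f]_B\le\delta$,
\begin{equation}\label{cacc}
\int\chi\,dw\wedge d^cw\wedge T
=\frac12\int w^2dd^c\chi\wedge T-\int\chi w\,dd^cw\wedge T\le Cr^{-2}\mu(B).
\end{equation}
As $T\ge\omega'^{\,n-1}$, this gives the required gradient bound.

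Let $\zeta$ be a test sequence. By (\ref{lin}), the inequality (\ref{weak})
holds with $T$ in place of $\ho^{n-1}$. We have
$T-n\omega'^{\,n-1}=\epsilon r^2dd^cw\wedge S$, where
$S=\sum_{a=0}^{n-2}(n-1-a)\omega_2^a\wedge\omega'^{\,n-2-a}$ is closed and
$\omega'\wedge S\le nT$. Hence, by (\ref{cacc}),
\[
r^2\Big|\int w\,dd^c\zeta\wedge(T-n\omega'^{\,n-1})\Big|
=\epsilon r^4\Big|\int dw\wedge d^cw\wedge dd^c\zeta\wedge S\Big|
=O(\epsilon)\mu(B).
\]
Also $\omega'-\ho=dd^cv+O(\delta)$, where $|v|\le2\delta r^2$ and
$|dd^cv|\le C$. Integration by parts gives
$\int_{\frac12B}|\nabla v|^2\le C\delta r^2\mu(B)$. Write
$\omega'^{\,n-1}-\ho^{n-1}=(\omega'-\ho)\wedge S'$ with $S'$ closed and bounded.
Then
\[
r^2\int w\,dd^c\zeta\wedge(\omega'^{\,n-1}-\ho^{n-1})
=-r^2\int dw\wedge d^cv\wedge dd^c\zeta\wedge S'+O(\delta)\mu(B),
\]
which is $O(\sqrt\delta)\mu(B)$. This proves (\ref{weak}).

Let $\ell,C_1,\theta_1$ be given by Lemma \ref{compact}. We now turn its
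conclusion into a pointwise bound. Fix $\theta<\theta_1/2$, and a cutoff $\chi$
that is one on $\theta B$ and supported in $2\theta B$. On $2\theta B$ put
\[
W=\pm(w-\ell)-C_1(2\theta)^{1+\alpha}-(2+C_1)(1-\chi).
\]
The set $\{W>0\}$ is relatively compact in $2\theta B$ and has measure
$o(\mu(B))$. The form $\omega''=\omega_2\mp\epsilon r^2dd^cW$ differs from
$\omega_1$ by at most $C(\theta)\epsilon$. So it is uniformly positive, and
$[(\omega_2^n-\omega''^{\,n})/\mu]_B\le C(\theta)\epsilon$, the function being
extended by zero. Lemma \ref{DG}, applied to $\omega''$ and $\omega_2$ in the
order given by the sign, yields $\sup W\le o(1)$.

Thus $|w-\ell|\le4C_1\theta^{1+\alpha}+o(1)$ on $\theta B$. Taking
$\epsilon r^2(w-\ell)$ in the definition of the excess,
\[
\cE(\omega_2-\omega_1;\theta B)\le
\big(4C_1\theta^{\alpha-1}+C_1+2+o(1)\big)\epsilon.
\]
Since $\beta>1-\alpha$, this is eventually less than $\theta^{-\beta}\epsilon$
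if $\theta$ is small. This contradicts the choice of the sequence.
\end{proof}

\begin{corollary}\label{iterate}
Let $\omega_1,\omega_2$ be K\"ahler forms on $X$, with
$\Lambda^{-1}\ho\le\omega_1\le\Lambda\ho$ and $\omega_2^n-\omega_1^n=f\mu$. Let
$R\ge\rho=\rho(y)$ and $0<K\le\Lambda$. Suppose that
$\cE(\omega_2-\omega_1;B(y,R))\le K(\rho/R)^\beta$, and that for
$\rho\le r\le R$,
\[
\cE(\omega_1-\ho;B(y,r))\le\Lambda(\rho/r)^\beta,\qquad
[f]_{B(y,r)}\le K(\rho/r)^\beta.
\]
Then $\cE(\omega_2-\omega_1;B(y,r))\le C(\Lambda)K(\rho/r)^\beta$ for
$\rho\le r\le R$.
\end{corollary}
\begin{proof}
Starting from $r=R$, apply Proposition \ref{step} repeatedly with
$\epsilon=\delta^{-1}K(\rho/r)^\beta$. Its hypotheses hold as long as $r/\rho$
exceeds a constant depending on $\Lambda$. Every $r\in[\rho,R]$ lies below one
of the resulting radii by a bounded factor.
\end{proof}

\section{Cylindrical and bulging K\"ahler-Ricci flows}\label{s6}

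Write $\omega(t)=\ho+dd^cu(t)$, where $u(0)=u_0$ and $\dot u=F$. In Subsection
\ref{s61} we estimate $u$ and $F$ at the scale $\sqrt t$. In Subsection
\ref{s62} we show that the flow is bounded, and in Subsection \ref{s63} that it
converges.

\subsection{Estimates at the parabolic scale}\label{s61}

Let $R\ge1$. Since $\ho$ is controlled and $\hF$ has bounded derivatives, a
theorem of Cheng and Yau \cite{CY} (see also \cite[Section 3]{TY1}) gives a
bounded smooth solution of
\[
(\ho+dd^c\psi_R)^n=e^{\psi_R/R^2}\mu,\qquad\ho+dd^c\psi_R>0,
\]
with $|\psi_R|\le R^2\sup|\hF|$.

\begin{lemma}\label{barrier}
We have $|\psi_R|\le CR^{2-b_0}$.
\end{lemma}
\begin{proof}
Put $M=R^{-2}\sup|\psi_R|\le C$, and assume $M>0$. Choose a sign and a point $p$
with $\pm\psi_R(p)>\frac34MR^2$. Put $y=\pi(p)$. Let $\chi$ be a cutoff that is
one on $B(y,LR/2)$ and supported in $B=B(y,LR)$, and put
\[
w=\pm\psi_R-MR^2\left(\tfrac32-\chi\right),\qquad
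\omega'=\ho\mp MR^2dd^c\chi.
\]
Fix $L\ge1$, independent of $R$, so large that $\omega'\ge\frac12\ho$ and
$|\log(\omega'^{\,n}/\ho^n)|\le M/4$. Then $\{w>0\}$ is relatively compact in
$B$, and $w(p)>MR^2/4$. Also $\ho+dd^c\psi_R=\omega'\pm dd^cw$. On $\{w>0\}$ we
have $\pm\psi_R\ge MR^2/2$, and hence
\[
\pm\big(\omega'^{\,n}-(\ho+dd^c\psi_R)^n\big)\le C|\hF|\mu.
\]
If $LR\ge\rho(y)$ then Lemmas \ref{DG} and \ref{error} give
$MR^2\le CR^{2-b_0}$. Otherwise we are in the bulging case and $\rho\ge R/C$ on
$B$. Comparing the two volume forms at a maximum of $w$ gives
$M/4\le|\hF|\le CR^{-2}$ there.
\end{proof}

\begin{proposition}\label{parabolic}
Put $b=1$ in the cylindrical case and $b=b_0/3$ in the bulging case. For
$R\ge\rho(y)$, the following hold on $B(y,R)$:
\[
|u(t)|\le CR^2\Big(\frac{\rho(y)}R\Big)^b\quad(0\le t\le2R^2),\qquad
|F(t)|\le C\Big(\frac{\rho(y)}R\Big)^b\quad(t\ge R^2).
\]
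\end{proposition}
\begin{proof}
We first show that everywhere
\begin{equation}\label{ubound}
|u(p,t)|\le C\big(t^{1-b_0/2}+\rho(p)^2\big).
\end{equation}
Let $R\ge\rho(p)$ be large and put $B=B(\pi(p),R^2)$. By (\ref{u0}),
$|u_0|\le C(\rho(p)^2+R^{2-b_0})$ on $B$. Since $F$ is bounded,
$|u|+|\psi_R|\le C_0R^2$ on $B\times[0,R^2]$. Let $\chi$ be a cutoff that is one
on $\frac12B$ and supported in $B$, and put $W=C_0R^2(1-\chi)$. Then
$\pm dd^cW\le\tau\ho$ with $\tau=CR^{-2}\le\frac12$. Put
$A=R^{-2}\sup|\psi_R|+3n\tau$, and consider
\[
(1-\tau)u-\psi_R-W-At,\qquad(1-\tau)\psi_R-u-W-At.
\]
Both are nonpositive on the part of $B\times[0,R^2]$ where $\chi=0$. At an
interior maximum of the first with $t>0$, we would have $F\ge A$ and
$(1-\tau)\omega(t)\le\ho+dd^c\psi_R$. Taking volume forms shows that these are
incompatible. For the second we would have $F\le-A$ and
$(1-\tau)(\ho+dd^c\psi_R)\le\omega(t)$, again a contradiction. So both functions
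are at most $\sup_B(|u_0|+|\psi_R|)$. Evaluate at $p$, use Lemma \ref{barrier},
and take $R$ comparable to $\sqrt t+\rho(p)$. This proves (\ref{ubound}).

Taylor's formula on $[t,(1+\lambda)t]$ and Lemma \ref{scalar} now give, for
$0<\lambda\le1$,
\[
|F(p,t)|\le C\lambda^{-1}\big(t^{-b_0/2}+\rho(p)^2/t\big)+C\lambda\,a(t/3).
\]
In the cylindrical case, a small fixed $\lambda$ yields
$a(t)\le Ct^{-1/2}+\frac13a(t/3)$ for $t\ge1$. By iteration,
$a(t)\le Ct^{-1/2}$. In the bulging case, the choice
$\lambda=\min(1,(\rho(p)^2/t)^{b_0/4})$ and the boundedness of $F$ yield
$|F(p,t)|\le C(\rho(p)^2/t)^{b_0/4}$. It remains to note that
$\rho/R\le2(\rho(y)/R)^{2/3}$ on $B(y,R)$.
\end{proof}

\subsection{Uniform equivalence}\label{s62}

Choose $\alpha$ and $\beta$ with $1-\alpha<\beta<b$. This is possible in the
cylindrical case because $b=1$, and in the bulging case because $\alpha$ is
arbitrary.

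Let $\rho=\rho(y)$ and $R=\sqrt t\ge\rho$. Apply Corollary \ref{iterate} with
$\omega_1=\ho$, $\omega_2=\omega(t)$ and $f=e^F-e^{\hF}$. By Proposition
\ref{parabolic} and Lemma \ref{error}, we obtain for $\rho\le r\le R$
\begin{equation}\label{fine}
\cE(\omega(t)-\ho;B(y,r))\le
C\big(\rho^{-\beta}+(\rho/R)^{b-\beta}\big)(\rho/r)^\beta.
\end{equation}
For $r\ge\sqrt t$, Proposition \ref{parabolic} bounds the excess directly. Hence
\begin{equation}\label{excess}
\cE(\omega(t)-\ho;B(y,r))\le C(\rho(y)/r)^\beta
\qquad\text{for all }t\ge0,\ r\ge\rho(y).
\end{equation}

\begin{proposition}\label{bounded}
The flow is bounded.
\end{proposition}
\begin{proof}
Since $F$ is bounded, it suffices to bound $G=\log\tr_{\omega(t)}\ho$ from
above. The parabolic Schwarz lemma \cite{SoW} gives
$(\partial_t-\Delta)G\le C_0\rho^{-2}e^G$. Let $M<\infty$ be the supremum of $G$
on $X\times[0,t_*]$. Choose $(p,t_1)$ there with $G(p,t_1)\ge M-1$. Put
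$y=\pi(p)$, $r=L\rho(y)$ and $B=B(y,r)$, where $L\ge1$ is to be chosen. By
(\ref{excess}), on $B$ we can write
\[
\omega(t_1)=\ho+\Theta+dd^cv,\qquad|v|\le\epsilon r^2,\qquad
|\Theta|\le\epsilon,\qquad\epsilon=CL^{-\beta}.
\]
Let $\chi$ be a cutoff that is one on $\frac12B$ and supported in $B$. On
$B\times[0,t_1]$ put
\[
W=v+u(t)-u(t_1)+a(0)(t_1-t)+3\epsilon r^2(1-\chi).
\]
Then $W\ge-\epsilon r^2$ everywhere, $W\ge2\epsilon r^2$ where $\chi=0$, and
$W(p,t_1)\le\epsilon r^2$. Fix $L$ so large that
\[
(\partial_t-\Delta)W=F-a(0)-n+\tr_{\omega(t)}(\ho+\Theta+3\epsilon r^2dd^c\chi)
\ge\tfrac12e^G-C.
\]
On $B$ we have $r\le C(L)\rho$. So we can choose $A=K/r^2$, with $K$ a uniform
constant, such that $A\ge4C_0\rho^{-2}$ on $B$ and $K\epsilon>1$.

The function $G-AW$ is at least $M-1-K\epsilon$ at $(p,t_1)$, and at most
$M-2K\epsilon$ where $\chi=0$. It therefore attains its maximum over
$B\times[0,t_1]$. At the maximum, either $t=0$ or $0\le-\frac A4e^G+CA$. In both
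cases $G\le C$ there. Thus $M\le C+1+2K\epsilon$, independently of $t_*$.
\end{proof}

\subsection{Convergence}\label{s63}

By Lemma \ref{control}, the metrics $\omega(t)$ are uniformly controlled. In
particular $|\Rm|\le C\rho^{-2}$ for all time. If $\Theta$ is a difference of
controlled metrics, $y=\pi(p)$ and $0<\vartheta<1$, then
\begin{equation}\label{interp}
\rho^l|\nabla^l\Theta|(p)\le C_{l,\vartheta}\,\cE(\Theta;B(y,\rho(y)))^\vartheta.
\end{equation}
To see this, mollify $\rho^{-2}\Theta$ at a small scale $h$ in the chart at $p$,
using a kernel with $N$ vanishing moments. This bounds its $l$th derivatives by
$C(\cE h^{-l-2}+h^N)$. Optimize in $h$ and take $N$ large.

\begin{proof}[Proof that (i) implies (ii), in the cylindrical and bulging cases]
Let $\rho=\rho(y)$, $\rho^2\le t\le t'\le2t$ and $R=\sqrt t$. Apply Corollary
\ref{iterate} with $\omega_1=\omega(t)$ and $\omega_2=\omega(t')$. By
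Propositions \ref{parabolic} and \ref{bounded} and by (\ref{excess}), we can
take $K=C(\rho/R)^{b-\beta}$. Then (\ref{interp}) gives
\[
\rho^l|\nabla^l(\omega(t')-\omega(t))|\le C_l(\rho^2/t)^\gamma
\]
for any $0<\gamma<(b-\beta)/2$. Summing over dyadic times gives a limit
$\omega_\infty$ and proves (\ref{rate}) for $t\ge\rho^2$. For $t\le\rho^2$ it
follows from Lemma \ref{control}. The limit is biLipschitz to $\omega_0$, hence
complete. As $F\to0$, we have $\omega_\infty^n=\mu$, so $\omega_\infty$ is
Ricci-flat.
\end{proof}

\begin{proof}[Proof of Theorems \ref{cyl} and \ref{bulge}]
In the cylindrical case, uniform convergence of all derivatives lets us
interchange the spatial limits with $t\to\infty$. This gives the asymptotics of
$\omega_\infty$. If $D_1\cap\dots\cap D_k\ne\emptyset$ then $\beta$ can be
arbitrarily small, which gives the stated range of $\gamma$. In the bulging
case, (\ref{fine}) and (\ref{interp}) give
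$\rho^l|\nabla^l(\omega_\infty-\ho)|\le C_l\rho^{-\beta/2}$.

Let $\omega_0'$ be another superstandard metric, with the same class and the
same constants. The two normalizations of $\mu$ agree, since
$\int_Z\eta^{n-m}$ can be computed on a compact submanifold of $X$. The class of
$\eta'-\eta$ vanishes on $X$, so it is a combination of the classes of
components of $D$. By the $\partial\overline\partial$-lemma on $\oX$ and
(\ref{super}), $\omega_0'-\omega_0=dd^cv$. Here $v=O(1+|\pi|)$ in the
cylindrical case, and $v=O(1+s)=O(1+x^{2-2/(n+1)})$ in the bulging case.

Fix $y$ and let $R=\sqrt t\to\infty$. By the pointwise estimates in the proof of
Proposition \ref{parabolic}, on $B(y,R)$ the potentials of $\omega(t)$ and
$\omega'(t)$ differ by $O(R^{2-b})$, and their volume forms by $O(R^{-b})\mu$.
Corollary \ref{iterate} applies with $K=O(R^{\beta-b})$. By (\ref{interp}), the
two limits agree.
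\end{proof}

\begin{remark}\label{sharp}
On $X=\C^*$, let $\omega_0$ be a flat cylinder plus a compactly supported form
of integral $A\ne0$. The limit is the flat cylinder. For a cutoff $\chi$ at a
large scale $r$,
\[
A=\int\chi(\omega(t)-\omega_\infty)-\int_0^t\!\!\int F\,dd^c\chi.
\]
If (\ref{rate}) held with $\frac12<\gamma<1$, then taking $r=\sqrt t$ would give
$|A|\le Ct^{1/2-\gamma}\to0$.
\end{remark}

\section{Conical K\"ahler-Ricci flows}\label{s7}

In this section we prove that (i) implies (ii) in the conical case, with
$\gamma=\frac12$. Since $D$ is ample and $c_1(\oX)=(n+1)[D]$, the
Kobayashi-Ochiai theorem \cite{KO} shows that $\oX=\C P^n$ and that $D$ is a
hyperplane. Thus $X=\C^n$, $\omega_0$ is biLipschitz to the Euclidean metric
$\omega_E$, and $\rho$ is comparable to $1+|z|$. By (\ref{super}),
$\omega_0=dd^c\varphi_0$, where $\varphi_0$ is a homogeneous function of degree
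two plus $O(1+|z|)$.

Write $\omega(t)=dd^c\varphi(t)$ with $\varphi(0)=\varphi_0$ and
$\dot\varphi=\log(\omega(t)^n/\omega_E^n)$. The function $\dot\varphi$ solves
the heat equation, and $\log\tr_{\omega(t)}\omega_E$ is a subsolution. So the
flow is bounded. Lemma \ref{control}, and the estimates of \cite{ShW} at the
scale $\sqrt t$, show that $g=(\varphi_{i\overline j})$ satisfies
\begin{equation}\label{flat}
|\partial^lg|\le C_l(\rho+\sqrt t)^{-l}.
\end{equation}

For $1\le\lambda\le2$, put
$v(z,t)=\lambda^{-2}\varphi(\lambda z,\lambda^2t)-\varphi(z,t)$. As a difference
of two solutions, it satisfies a uniformly parabolic equation
$\dot v=a^{i\overline j}v_{i\overline j}$. We have $|v|\le C(1+|z|+t)$, and
$(1+|z|^2+At)^{1/2}$ is a supersolution for large $A$. Hence
$|v|\le C(1+|z|+\sqrt t)$. By (\ref{flat}) and Schauder estimates at the scale
$\sqrt t\ge1$,
\[
|g(0,\lambda^2t)-g(0,t)|\le Ct^{-1/2}.
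\]
So $g(0,t)$ converges at this rate to a positive matrix $g_\infty$. Together
with (\ref{flat}), this proves (\ref{rate}) for the constant metric $g_\infty$.

\section{Obstructions to convergence}\label{s8}

In this section we finish the proof of Theorem \ref{main}. Subsection \ref{s81}
derives the cohomological condition and shows that (ii) implies (iii).
Subsection \ref{s82} shows that (iii) implies (i).

\subsection{Necessary conditions}\label{s81}

Suppose that the flow is bounded. The volume forms
$\Omega_t=\exp(\frac1t\int_0^t\log\omega(\tau)^n\,d\tau)$ are uniformly
comparable to $\omega_0^n$. Their Ricci forms $(\omega_0-\omega(t))/t$ tend to
zero. By local elliptic estimates, a subsequence converges to a volume form
comparable to $\omega_0^n$ with vanishing Ricci form. It defines a metric over
$X$ on $K_{\oX}+D$, or on $K_{\oX}+(n+1)D$ in the conical case. The local
weights are pluriharmonic and bounded near $D$, so they extend across $D$. This
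proves the cohomological condition in (i). Only the cylindrical case remains.

Assume (ii). Then $F(t)$ converges uniformly to a bounded pluriharmonic
function, which is constant. On a minimal stratum $Z\subset D_I$, the spatial
limit of $e^{F(t)}$ is a dimensional multiple of
$\prod_{i\in I}c_i\cdot\omega_I(t)^{n-m}/\mu_Z$. Since $c_1(Z)=0$, we have
$[\omega_I(t)|_Z]=[\eta|_Z]$. Integrate against $\mu_Z$ and let $t\to\infty$. By
Lemma \ref{walls}, the constants are balanced.

If $D_i\cap D_j=\emptyset$, then $D_i$ and $D_j$ consist of fibers of one
pencil. Replacing $i$ by $j$ in a maximal set $I\ni i$ then gives another
maximal set. So $c_i=c_j$, and (iii) holds.

\begin{remark}
The last condition in (iii) cannot be omitted. On $\C^*$ the flow is bounded
even when the two ends have different constants, because $\omega(t)=e^F\mu$.
\end{remark}

\subsection{Unbalanced triangles}\label{s82}

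\begin{proposition}\label{triangle}
If the flow is bounded, then the three rays of any triangle carry the same
constant.
\end{proposition}
\begin{proof}
Let $Z\subset D_I$ be the stratum whose link is the triangle. The flow
$\omega_I(\cdot)$ on $Z\cap D_I^\circ$ is bounded. Its initial metric is
superstandard: restrict (\ref{super}) to nearby fibers of $f_I$ and pass to a
limit, noting that $H$ has bounded derivatives by elliptic estimates. So we can
assume that $Z=\oX$. Then $Y$ is the boundary of the octant in $\R^3$, a flat
cone of angle $3\pi/2$. Suppose that $c_1>c_2$.

In this proof, let $x_i$, $\pi$ and $\ho$ be constructed from an auxiliary
superstandard metric with the same $h_i$ and all constants equal to one. Such a
metric exists by \cite[Section 3.2]{LZ}, and is biLipschitz to $\omega_0$. Write
$\omega(t)=\eta+dd^c\varphi(t)$ with $\dot\varphi=F$ and
$\varphi(0)=\sum c_ix_i^2+O(1)$.

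\emph{Step 1: the blowdown.} Both $\dot\varphi$ and $dd^c\varphi$ are bounded.
Doubling and the Poincar\'e inequality give scale-invariant H\"older estimates
for $\Delta_{\ho}$ \cite{SC}. Hence, along a sequence $\lambda\to\infty$,
\[
\lambda^{-2}\varphi(p,\lambda^2t)-\psi(\pi(p)/\lambda,t)\to0
\]
uniformly where $\pi(p)/\lambda$ and $t$ are bounded. Here $\psi$ is continuous
on $Y\times[0,\infty)$ and $|\psi-\sum c_ix_i^2|\le Ct$. By Lemma \ref{scalar},
the time derivatives also converge locally uniformly for $t>0$.

Restrict $\varphi$ to a bidisk transverse to a minimal stratum and average over
the two angles. In the limit this gives $C^{-1}\le D^2\psi\le C$ in each
chamber. As in the proof of Lemma \ref{compact}, $\psi(\cdot,t)$ has bounded
Laplacian. So it is $C^1$ across the walls, and the Hessian bounds hold on
$Y-\{0\}$. The holonomy around the vertex is a rotation by a right angle, so
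these bounds force $|\nabla\psi|\le C|y|$. Thus
\begin{equation}\label{quad}
|\psi(y,t)-\psi(0,t)|\le C|y|^2.
\end{equation}

Over a compact subset of an open chamber, the forms $\omega(\lambda^2t)$ and
$\eta+\lambda^2dd^c\psi(\pi/\lambda,t)$ are bounded, and their potentials differ
by $o(\lambda^2)$. Integrate the difference of their $n$th powers against
$\lambda^{-2}\zeta(\pi/\lambda)$ and move $dd^c$ onto $\zeta$. The result tends
to zero. It follows that $\det D^2\psi$ is almost everywhere a constant multiple
of $e^{\dot\psi}$. By Lemma \ref{walls} the constant is the same in the three
chambers, and we can scale $\mu$ so that
\[
\dot\psi=\log\det D^2\psi.
\]
By the Evans-Krylov theorem, $\psi$ is smooth on $(Y-\{0\})\times(0,\infty)$.

\emph{Step 2: self-similarity.} Let $w$ be the difference of two solutions with
the above properties. It is bounded on compact time intervals, vanishes at time
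zero, and solves a uniformly parabolic linear equation away from the vertex.
Consider $w+\epsilon(|y|-|y|^2-At)$ with $A$ large. It has no maximum at the
vertex, by (\ref{quad}). It has none elsewhere with $t>0$, because $|y|$ is
convex. Letting $\epsilon\to0$ gives $w\le0$, and by symmetry $w=0$. Hence
$\psi(y,t)=t\Psi(y/\sqrt t)$, where
\[
\log\det D^2\Psi=\Psi-\tfrac12y\cdot\nabla\Psi.
\]

\emph{Step 3: the Hessian at the vertex.} As $\tau\to0$, the functions
$\tau^{-2}(\Psi(\tau y)-\Psi(0))$ subconverge smoothly on $Y-\{0\}$. Any limit
$\Phi$ satisfies $\det D^2\Phi=e^{\Psi(0)}$ and $C^{-1}\le D^2\Phi\le C$.
Differentiating twice gives
\[
\partial_i\big(\Phi^{ij}\partial_j\Delta\Phi\big)
=\sum_l\Phi^{ia}\Phi^{jb}\Phi_{ijl}\Phi_{abl}\ge0.
\]
So $\Delta\Phi$ is a bounded subsolution of a uniformly elliptic equation in
divergence form on a two-dimensional cone. Logarithmic cutoffs at $0$ and at
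infinity show that it is constant. Thus $D^2\Phi$ is parallel, and by holonomy
it is a multiple of the identity. We conclude that
$D^2\Psi(y)\to e^{\Psi(0)/2}\operatorname{Id}$ as $y\to0$.

\emph{Step 4: reflection.} Let $\iota$ be the isometry of $Y$ that exchanges
$x_1$ and $x_2$. The set $Y^+=\{x_1>x_2\}$ is a sector of angle $3\pi/4$, and
$\iota$ fixes its boundary. The function $\psi-\psi\circ\iota$ solves a
uniformly parabolic linear equation on $Y^+$, vanishes on the boundary, and is
at least $-Ct$. Initially it equals $(c_1-c_2)(x_1^2-x_2^2)>0$. By the weak and
strong maximum principles, $v=\Psi-\Psi\circ\iota$ is positive in $Y^+$. It
satisfies
\[
{\mathcal L}v:=a^{ij}v_{ij}+\tfrac12y\cdot\nabla v-v=0,
\]
where, by Step 3, $(a^{ij})$ tends to a positive multiple of the identity at the
vertex.

Use polar coordinates $(r,\vartheta)$, with $\vartheta=0$ on the bisector of
$Y^+$. On the smaller sector $|\vartheta|<\pi/3$, the function
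$h=r^{3/2}\cos(3\vartheta/2)$ is positive and harmonic, with
$|\nabla h|=\frac32r^{1/2}$. Since $a^{ij}h_{ij}=o(r^{-1/2})$, for small $r$ we
have $a^{ij}(h^{6/5})_{ij}\ge C^{-1}r^{-2}h^{6/5}$. So
${\mathcal L}h^{6/5}\ge0$ for $r\le r_0$. For small $\epsilon>0$, the inequality
$v\ge\epsilon h^{6/5}$ holds on the boundary of the truncated sector, and hence
inside it. On the bisector this says $v\ge\epsilon r^{9/5}$. But $v=O(r^2)$ by
(\ref{quad}), a contradiction.
\end{proof}

Finally assume (iii), and suppose that the constants are not balanced. Then
there are opposite rays $E\subset D_i$ and $E'\subset D_j$ with $c_i\ne c_j$. By
Proposition \ref{triangle} they are not rays of a triangle, so
$E\cap E'=\emptyset$ by Lemma \ref{opp}. By Lemma \ref{pure}, $f_i$ and $f_j$
have the same Stein factorization. Hence $D_i\cap D_j=\emptyset$, contrary to
(iii). This completes the proof of Theorem \ref{main}.

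\end{document}
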